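\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Sc}{\mathcal S^{\mathrm c}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\rT}{\mathrm T}
\newcommand{\rL}{\mathrm L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ctr}[5]{\Bigl(#1\;\underset{#3}{\overset{#2}{\rightleftarrows}}\;#4,\ #5\Bigr)}

\begin{document}

\title{\bf A short proof of the sh-Lie algebra\\ perturbation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a commutative ring $R\supseteq\mathbb Q$ and a contraction of a chain
complex $\g$ onto a chain complex $M$. Write $\Sc$, $\cL$ and $\cC$ for the
symmetric coalgebra, loop Lie algebra and classifying coalgebra functors. We
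give a short, self-contained proof of the following result of Huebschmann.

\smallskip\noindent
{\bf Theorem.} {\sl Every sh-Lie structure $\partial$ on $\g$ gives rise,
naturally, to an sh-Lie structure $\cD$ on $M$, a Lie algebra twisting cochain
$\tau\colon\Sc_{\cD}[sM]\to\cL\Sc_\partial[s\g]$, and a contraction of
$\cC[\cL\Sc_\partial[s\g]]$ onto $\Sc_{\cD}[sM]$ whose injection is the
coalgebra morphism adjoint to $\tau$.}

\smallskip\noindent
The proof consists of a Dynkin-type identity in the loop Lie algebra and the
inversion of one triangular operator. It also shows that the retraction is a
morphism of differential graded coalgebras, with no connectivity hypothesis.
\end{abstract}

{\narrower\noindent Mathematics Subject Classification: 16E45, 17B55, 17B56,
17B70, 55P62\par}

\section{Introduction}

When a chain complex is replaced by a smaller, equivalent one, a Lie bracket on
it survives only up to a system of {\em higher homotopies}, that is, as an
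sh-Lie (or $L_\infty$) structure. Homological perturbation theory constructs
these homotopies from a given contraction. In the associative case the
construction rests on the {\em tensor trick}, which extends the contracting
homotopy to a coalgebra homotopy of the tensor coalgebra. This extension does
not preserve symmetric tensors, so the Lie case needs a further idea.

Huebschmann treated differential graded Lie algebras in \cite{Lie}, following
his work with Stasheff \cite{HS}, and arbitrary sh-Lie algebras in \cite{sh}.
Informally, the main result of \cite{sh} reads as follows.

\medskip\noindent
{\bf Theorem.} {\sl Over a commutative ring containing $\mathbb Q$, let a
contraction of $\g$ onto $M$ and an sh-Lie structure $\partial$ on $\g$ be
given. Then $M$ carries an sh-Lie structure $\cD$ that is sh-equivalent to
$(\g,\partial)$. Both the structure and the equivalence are natural in the
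data.}
\medskip

The equivalence is a diagram of differential graded coalgebras
\begin{equation}\label{zigzag}
\Sc_{\cD}[sM]\xrightarrow{\ \overline\tau\ }\cC[\cL\Sc_\partial[s\g]]
\xleftarrow{\ \overline t\ }\Sc_\partial[s\g],
\end{equation}
where $t$ is the universal twisting cochain of the loop Lie algebra and
$\overline\tau$ is the injection of a natural contraction. The precise
statement is Theorem~\ref{main}.

The proof in \cite{sh} first contracts the cobar construction of a symmetric
coalgebra. It passes to the loop Lie algebra by the
Poincar\'e--Birkhoff--Witt theorem, applies the ordinary perturbation lemma,
and then invokes the main theorem of \cite{Lie}. Other arguments are available
for parts of this programme. The transferred structure and the injection can
be obtained from a fixed point equation \cite{Fukaya,GetzlerMC} or from a
relative perturbation lemma \cite{Manetti}. Berglund \cite{Berglund} and
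Bandiera \cite{Bandiera} obtain a whole contraction, with both maps coalgebra
morphisms, by symmetrizing the tensor trick and showing that suitable
identities persist under perturbation. To reach the middle term of
\eqref{zigzag}, each of these must be supplemented by a natural contraction of
the loop Lie algebra. The underlying acyclicity is classical
\cite{Barr,Quillen}, and an explicit homotopy for the associative cobar
construction is given by Getzler \cite{GetzlerPBW}, after De Wilde and Lecomte
\cite{DWL}.

Our proof uses two elementary lemmas, once each. Lemma~\ref{loop} contracts
the loop Lie algebra directly: merge the last two letters of a word and
bracket the others onto the result. Lemma~\ref{coalg} produces the transferred
differential, both coalgebra morphisms and the homotopy from a single inverse
operator. We need neither the Poincar\'e--Birkhoff--Witt theorem nor any
perturbation lemma, tensor trick or sum over trees.

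Several ingredients are borrowed. The formulas \eqref{formulas} appear, in the
dual language of vector fields, in Budzik et al.\ \cite[Appendix E.1]{BGK}.
Cattaneo and Mnev \cite{CM}, working in finite dimensions over the reals,
extend the homotopy as a derivation and regard its commutator with the
differential as a perturbed Euler field. They recover the maps of the
perturbation lemma as limits of its flow, and they report related independent
work of Getzler. Checking compatibility with the diagonal by working on the
tensor square is familiar from the tensor trick, see \cite{Manetti}. The first
step in Lemma~\ref{loop} is the Dynkin--Specht--Wever argument
\cite[Chapter 1]{Reut}, and the last is the usual device for achieving side
conditions \cite{LS}. What we add is the homotopy \eqref{k}, which we have not
found in the literature, a direct algebraic verification of \eqref{formulas},
and the observation that together they give the whole theorem in one step.

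\section{The sh-Lie algebra perturbation lemma}\label{statement}

Throughout, $R$ is a commutative ring containing $\mathbb Q$. Chain complexes
are $\mathbb Z$-graded $R$-modules with a differential of degree $-1$; we
assume no boundedness, finiteness or flatness. The Koszul sign rule is in
force, and the suspension satisfies $ds=-sd$. A {\em contraction}
\begin{equation}\label{given}
\ctr{M}{\nabla}{\pi}{\g}{h}
\end{equation}
consists of chain maps $\nabla,\pi$ and an operator $h$ on $\g$ of degree $1$
such that
\[
\pi\nabla=\Id,\qquad dh+hd=\Id-\nabla\pi,\qquad \pi h=0,\quad h\nabla=0,\quad hh=0 .
\]
The last three equations are the {\em side conditions}.

Since $\mathbb Q\subseteq R$, the symmetric coalgebra $\Sc[V]$ on a complex $V$
can be realized as the graded symmetric algebra $\bigoplus_{n\ge0}\mathcal S^n[V]$,
with the multiplicative diagonal for which $V$ is primitive. Its coaugmentation
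filtration is the filtration by polynomial degree. We write
$\Delta c=\sum c'\otimes c''$, with all factors homogeneous. An operator on $V$
extends to a derivation of the symmetric algebra, and this {\em induced
derivation} is also a coderivation.

An {\em sh-Lie structure} on $\g$ is a coalgebra perturbation of the
differential $d$ of $\Sc[s\g]$, that is, a coderivation $\partial$ of degree
$-1$ that lowers the filtration and satisfies $(d+\partial)^2=0$. The resulting
differential graded coalgebra is $\Sc_\partial[s\g]$. An {\em sh-Lie map} is a
morphism of such coaugmented differential graded coalgebras. We denote by
$\tau_\g\colon\Sc[s\g]\to\g$ the projection to $s\g$ followed by desuspension.

Let $\mathfrak h$ be a differential graded Lie algebra and $C$ a cocomplete
coaugmented cocommutative differential graded coalgebra. A {\em Lie algebra
twisting cochain} is a map $\sigma\colon C\to\mathfrak h$ of degree $-1$ with
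$\sigma(1)=0$ and
\[
d\sigma+\sigma d=\tfrac12[\sigma,\sigma],\qquad\text{where}\quad
[\sigma,\sigma](c)=\sum(-1)^{|c'|}[\sigma c',\sigma c''].
\]
The {\em classifying coalgebra} $\cC[\mathfrak h]$ is $\Sc[s\mathfrak h]$,
perturbed by the Chevalley--Eilenberg operator. This operator sums over the
ways of replacing two factors $sx,sy$ of a monomial by $\pm s[x,y]$, with the
signs that make $\tau_{\mathfrak h}$ a twisting cochain. Twisting cochains
$\sigma$ correspond to morphisms $\overline\sigma\colon C\to\cC[\mathfrak h]$
of coaugmented differential graded coalgebras by
\begin{equation}\label{adjoint}
\sigma=\tau_{\mathfrak h}\overline\sigma,\qquad
\overline\sigma(c)=\varepsilon(c)+\sum_{m\ge1}\frac1{m!}\sum
(s\sigma c_{(1)})\cdots(s\sigma c_{(m)}),
\end{equation}
where the inner sum runs over the iterated diagonal. We call $\overline\sigma$
the {\em adjoint} of $\sigma$.

We recall the loop Lie algebra of $\Sc_\partial[s\g]$. Put
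$Y_n=s^{-1}\mathcal S^n[s\g]$ and $Y=\bigoplus_{n\ge1}Y_n$, and let
$t\colon\Sc[s\g]\to Y$ be the desuspension, with $t(1)=0$. Let $\rT$ be the
tensor algebra on $Y$, and $\rL\subseteq\rT$ the Lie subalgebra generated by
$Y$. Define derivations $d$, $\delta$, $\partial_\cL$ of $\rT$ by
\[
d\,tc=-t\,dc,\qquad
\delta\,tc=\tfrac12[t,t](c)=\sum(-1)^{|c'|}tc'\,tc'',\qquad
\partial_\cL\,tc=-t\,\partial c .
\]
They preserve $\rL$, and $dd=\delta\delta=d\delta+\delta d=0$. The {\em loop
Lie algebra} is
\[
\cL=\cL\Sc_\partial[s\g]=(\rL,\ d+\delta+\partial_\cL),
\]
and $t\colon\Sc_\partial[s\g]\to\cL$ is its universal twisting cochain. Giving
$\mathcal S^n[s\g]$ and $Y_n$ {\em weight} $n$ grades $\rT$ and
$\rL=\bigoplus_{n\ge1}\rL_n$. The operators $d$ and $\delta$ preserve weight,
and $\partial_\cL$ lowers it. Moreover $(\rL_1,d)=(Y_1,d)=\g$, and $\delta$
vanishes on $\rL_1$.

\begin{Theorem}[Sh-Lie algebra perturbation lemma]\label{main}
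A contraction \eqref{given} and an sh-Lie structure $\partial$ on $\g$
determine a coalgebra perturbation $\cD$ of the differential $d^0$ of
$\Sc[sM]$, a Lie algebra twisting cochain
$\tau\colon\Sc_{\cD}[sM]\to\cL\Sc_\partial[s\g]$, and a contraction
\begin{equation}\label{result}
\ctr{\Sc_{\cD}[sM]}{\overline\tau}{\Pi_\partial}{\cC[\cL\Sc_\partial[s\g]]}{H_\partial},
\end{equation}
all natural in the data. Both $\overline\tau$ and $\Pi_\partial$ are morphisms
of coaugmented differential graded coalgebras.
\end{Theorem}

Naturality refers to pairs of chain maps $M\to M'$, $\g\to\g'$ that commute
with the contractions and with the sh-Lie structures. Theorem~\ref{main} is
the main theorem of \cite{sh}, except that $\Pi_\partial$ is there only a chain
map.

\section{Proof of the sh-Lie algebra perturbation lemma}\label{proof}

The first lemma concerns $\g$ as a chain complex only.

\begin{Lemma}\label{loop}
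For each $n\ge2$ there is an operator $\kappa$ of degree $1$ on $\rL_n$,
natural in $\g$, such that
\[
(d+\delta)\kappa+\kappa(d+\delta)=\Id,\qquad \kappa\kappa=0,\qquad \kappa(Y_n)=0 .
\]
\end{Lemma}

\begin{proof}
Let $\ad\colon\rT\to\mathrm{End}(\rL)$ be the algebra morphism with
$\ad(y)x=[y,x]$ for $y\in Y$. By the Jacobi identity, $\ad(a)x=[a,x]$ for all
$a\in\rL$. Define the weighted Dynkin map $\theta$ by
\[
\theta(ay)=m\,\ad(a)y\qquad(a\in\rT,\ y\in Y_m).
\]
Then $\theta(ab)=\ad(a)\theta b$ whenever $b$ has positive weight. For
$a,b\in\rL$ this gives $\theta[a,b]=[a,\theta b]+[\theta a,b]$. Hence $\theta$
is multiplication by $n$ on $\rL_n$.

The part of $\rT$ of weight at least $2$ is $\rT\otimes W$, where
$W=\bigoplus_{m\ge2}Y_m\oplus(Y\otimes Y_1)$. Define a weight-preserving map
$k\colon\rT\otimes W\to\rL$ of degree $1$ by
\begin{equation}\label{k}
k(a\,y)=0,\qquad k(a\;tc\;tv)=(-1)^{|a|+|c|}\ad(a)\,t(cv),
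\end{equation}
for $a\in\rT$, $y\in Y_m$ with $m\ge2$, $c\in\Sc[s\g]$ of positive weight, and
$v\in s\g$. We claim that
\begin{equation}\label{key}
dk+kd=0,\qquad \delta k+k\delta=\theta\qquad\text{on }\rT\otimes W.
\end{equation}
Let $\xi$ be $d$ or $\delta$. We have
$\xi(\ad(a)x)=\ad(\xi a)x+(-1)^{|a|}\ad(a)\xi x$: this holds for $a\in Y$
because $\xi Y\subseteq\rL$, and it passes to products. Also
$k(az)=(-1)^{|a|}\ad(a)kz$ for every $z$ of weight at least $2$. Therefore
\[
(\xi k+k\xi)(az)=\ad(a)(\xi k+k\xi)z ,
\]
and it suffices to check \eqref{key} on the two kinds of elements that span $W$.

Let $z=tc$ with $c$ of weight $m\ge2$. Then $kz=0$ and $kdz=0$. Furthermore
$k\delta z=\sum t(c'c'')$, summed over the terms in which $c''$ has weight $1$.
By Euler's identity this is $m\,tc=\theta z$.

Let $z=tc\;tv$. Then
$kdz=(-1)^{|c|}t\bigl((dc)v+(-1)^{|c|}c\,dv\bigr)=-dkz$. The diagonal of $cv$
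is the sum of $\sum c'\otimes c''v$ and its image under the interchange map,
and the expression $(-1)^{|b|}[tb,tb']$ is graded symmetric in $b,b'$. Hence
$\delta\,t(cv)=\sum(-1)^{|c'|}[tc',t(c''v)]$. Since
$\delta z=\sum(-1)^{|c'|}tc'\,tc''\,tv$, we get
\[
\delta kz=\sum(-1)^{|c''|}[tc',t(c''v)],\qquad
k\delta z=-\sideset{}{'}\sum(-1)^{|c''|}[tc',t(c''v)],
\]
where the primed sum omits the term $c\otimes1$ of $\Delta c$. Adding leaves
$[tc,tv]=\theta z$. This proves \eqref{key}.

On $\rL_n$ put $k_1=k/n$, so that $\delta k_1+k_1\delta=\Id$. Then
$\delta k_1\delta=\delta$, and $\delta k_1$, $k_1\delta$ are complementary
idempotents. The operator $\kappa=k_1\delta k_1$ anticommutes with $d$,
vanishes on $Y_n$, and satisfies $\delta\kappa+\kappa\delta=\Id$ and
$\kappa\kappa=k_1(\delta k_1)(k_1\delta)k_1=0$.
\end{proof}

The second lemma is formal. In it, $i$ and $r$ need not be compatible with any
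differential.

\begin{Lemma}\label{coalg}
Let $(X,Q)$ be a coaugmented differential graded coalgebra. Let
$i\colon B\to X$ and $r\colon X\to B$ be morphisms of coaugmented graded
coalgebras with $ri=\Id$, and let $K$ be a coderivation of $X$ of degree $1$
with $rK=0$, $Ki=0$ and $KK=0$. Put $E=QK+KQ$, and suppose that the operators
\[
A=ir+E\ \text{ on }X,\qquad
A_2=ir\otimes ir+E\otimes\Id+\Id\otimes E\ \text{ on }X\otimes X
\]
are invertible. Define
\begin{equation}\label{formulas}
\iota=A^{-1}i,\qquad \Pi=rA^{-1},\qquad H=KA^{-1},\qquad Q_B=rQ\iota .
\end{equation}
Then $Q_B$ is a coalgebra differential on $B$, the maps $\iota,\Pi,H$ form a
contraction of $(X,Q)$ onto $(B,Q_B)$, and $\iota$ and $\Pi$ are morphisms of
coaugmented differential graded coalgebras. Moreover $r\iota=\Id$ and
$K\iota=0$.
\end{Lemma}

\begin{proof}
Since $AK=KQK=KA$, the operator $K$ commutes with $A^{-1}$. Hence $K\iota=0$
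and $\Pi K=0$, and the side conditions follow. From $rA=r+rQK$ and $Ai=i+KQi$
we get $\Id=rA\iota=r\iota$ and $\Id=\Pi Ai=\Pi i$. As $E=A-ir$ and $rH=0$, we
have
\begin{equation}\label{ids}
r\iota=\Id=\Pi i,\qquad E\iota=0,\qquad \Pi E=0,\qquad EH=K,\qquad r=\Pi+rQH ,
\end{equation}
the last equation being $rA=r+rQK$ composed with $A^{-1}$. It gives
$\Pi\iota=r\iota=\Id$.

Let $Z=\Id-\iota\Pi-QH-HQ$. Since $E$ commutes with $Q$, \eqref{ids} gives
\[
EZ=E-QK-KQ=0,\qquad rZ=r-\Pi-rQH=0 .
\]
Thus $AZ=0$, and so $Z=0$. In particular $\iota\Pi$ commutes with $Q$, whence
$Q\iota=\iota\,\Pi Q\iota$ and $\Pi Q=\Pi Q\iota\,\Pi$. Applying $r$ to the
first equation shows that $Q_B=\Pi Q\iota$. So $Q_B$ has square zero, $\iota$
and $\Pi$ are chain maps, and we have a contraction.

Being a commutator of coderivations, $E$ is a coderivation. Hence
$\Delta A=A_2\Delta$. By \eqref{ids}, $A_2(\iota\otimes\iota)=i\otimes i$ and
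$(\Pi\otimes\Pi)A_2=r\otimes r$. Therefore
\[
A_2\,\Delta\iota=\Delta i=A_2\,(\iota\otimes\iota)\Delta,\qquad
\Delta\Pi\,A=\Delta r=(\Pi\otimes\Pi)\Delta\,A .
\]
Cancelling $A_2$ and $A$ shows that $\iota$ and $\Pi$ preserve the diagonals.
They preserve counits and coaugmentations because $\varepsilon A=\varepsilon$
and $A(1)=1$. It follows that $Q_B=\Pi Q\iota$ is a coderivation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\nabla$ as a map into $\rL_1\subseteq\rL$. Extend $\pi$ and $h$ from
$\g=\rL_1$ to maps $\pi_\cL$ and $h_\cL$ on $\rL$, equal to $0$ and $\kappa$
respectively in weights at least $2$. By Lemma~\ref{loop}, these form a
contraction of $(\rL,d+\delta)$ onto $M$. Take
\[
X=\cC[\cL],\qquad B=\Sc[sM],\qquad i=\Sc[s\nabla],\qquad r=\Sc[s\pi_\cL],
\]
and let $K$ be the derivation induced by $sx\mapsto-sh_\cL x$. Then $ri=\Id$,
and the side conditions give $rK=0$, $Ki=0$ and $KK=0$.

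It remains to see that $A$ and $A_2$ are invertible. Write the differential of
$X$ as $Q=Q_0+Q'$. Here $Q_0$ is induced by $sx\mapsto-s(d+\delta)x$, and $Q'$
is the sum of the derivation induced by $sx\mapsto-s\partial_\cL x$ and the
Chevalley--Eilenberg operator. Give a monomial $sx_1\cdots sx_m$ with
$x_j\in\rL_{n_j}$ the {\em level} $m+n_1+\dots+n_m$. Then $Q_0$, $K$ and $ir$
preserve the level. The operator $Q'$ lowers it, since its first summand
lowers the weight and its second lowers $m$ while preserving the total weight.

The operator $N=Q_0K+KQ_0$ is the derivation induced by the projector
$\Id-\nabla\pi_\cL$, so it counts the factors from $\ker\pi_\cL$. More
precisely, $N$ is multiplication by $p$ on the summand $X^p$ of
\[
X=\bigoplus_{p\ge0}X^p,\qquad
X^p=\mathcal S[s\nabla M]\otimes\mathcal S^p[s\ker\pi_\cL],
\]
and $ir$ is the projection onto $X^0$. Thus $A=A_0+A'$, where $A_0=ir+N$
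preserves the level and is multiplication by the unit $\max(1,p)$ on $X^p$,
while $A'=Q'K+KQ'$ lowers the level. Hence $A$ has the inverse
\begin{equation}\label{series}
A^{-1}=\sum_{j\ge0}(-A_0^{-1}A')^jA_0^{-1},
\end{equation}
a finite sum on each element. The same argument applies to $A_2$, which is
multiplication by $\max(1,p+q)$ on $X^p\otimes X^q$ plus an operator that
lowers the total level.

Now apply Lemma~\ref{coalg}. Since $rQ_0=d^0r$ and $r\iota=\Id$, we have
\[
Q_B=d^0+\cD,\qquad \cD=rQ'A^{-1}i .
\]
Give $\mathcal S^m[sM]$ the level $2m$, so that $i$ and $r$ preserve levels. By
\eqref{series}, the coderivation $\cD$ lowers the level, hence the polynomial
degree. So $\cD$ is a coalgebra perturbation. The morphism $\iota$ is the
adjoint of the twisting cochain $\tau=\tau_\cL\iota$, and
$\Pi_\partial=\Pi$, $H_\partial=H$ complete the contraction \eqref{result}.
Finally, the maps induced by a morphism of the data commute with $i$, $r$, $Q$
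and $K$, and therefore with everything in \eqref{formulas}.
\end{proof}

\section{The retraction and the injection as sh-Lie maps}\label{compl}

Section 4 of \cite{sh} extends the retraction to a twisting cochain when $M$
and $\g$ are connected. Since our $\Pi_\partial$ is itself an sh-Lie map, such
a twisting cochain is immediate.

\medskip\noindent
{\bf Complement I.} {\sl Let $t_M\colon\Sc_{\cD}[sM]\to\cL\Sc_{\cD}[sM]$ be the
universal twisting cochain. For arbitrary $M$ and $\g$, the map
$\vartheta=t_M\Pi_\partial$ is a Lie algebra twisting cochain, and
$\vartheta\,\overline\tau=t_M$.}
\medskip

Lemma~\ref{coalg} also applies to $\Sc_\partial[s\g]$, with the maps
$\Sc[s\nabla]$, $\Sc[s\pi]$ and the derivation induced by $sx\mapsto-shx$.
Invertibility follows as in Section~\ref{proof}, with $Q_0=d$, $Q'=\partial$
and the polynomial degree as level. We obtain an sh-Lie structure $\cD'$ on $M$
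and an sh-Lie map $F\colon\Sc_{\cD'}[sM]\to\Sc_\partial[s\g]$ such that
$\phi=\tau_\g F$ satisfies $\pi\phi=\tau_M$ and $h\phi=0$. The next statement
shows that our $\cD$ is the structure given by the customary recursion
\cite{Fukaya,GetzlerMC,HS}.

\medskip\noindent
{\bf Complement II.} {\sl We have $\cD'=\cD$ and
$\overline\tau=\overline t\,F$. Moreover,
\[
\phi=\nabla\tau_M+h\,\tau_\g\partial F,\qquad \tau_M\cD=\pi\,\tau_\g\partial F .
\]}

\begin{proof}
We keep the notation $i,r,K,Q,A$ from the proof of Theorem~\ref{main}. The
morphism $f=\overline t\,F$ is the adjoint of $tF$. Since $\kappa$ vanishes on
each $Y_n$, we have $h_\cL tF=h\phi=0$, and also $\pi_\cL tF=\pi\phi=\tau_M$.
By \eqref{adjoint}, $Kf=0$ and $rf=\Id$. Then $KQf=Kf(d^0+\cD')=0$, so $Af=i$.
Thus $f=\overline\tau$, and $d^0+\cD'=rQf=d^0+\cD$.

Next, $h\tau_\g(d+\partial)F=h\phi(d^0+\cD)=0$ and $\tau_\g d=-d\tau_\g$, so
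$hd\phi=h\tau_\g\partial F$. Substituting this into
$\phi=(\nabla\pi+dh+hd)\phi$ gives the first formula. The second follows from
$\cD'=\Sc[s\pi]\,\partial F$.
\end{proof}

\section{The proof of the theorem in the introduction}

By Theorem~\ref{main}, the map $\overline\tau$ in \eqref{zigzag} is the
injection of a natural contraction. Apply the same theorem to the trivial
contraction $M=\g$, $\nabla=\pi=\Id$, $h=0$. Complement~II then gives $F=\Id$,
$\cD=\partial$ and $\overline\tau=\overline t$. Hence $\overline t$ is also the
injection of a natural contraction. Both arrows in \eqref{zigzag} are therefore
sh-Lie maps that induce isomorphisms on homology, and each has a left inverse
that is an sh-Lie map.

Their linear parts are chain equivalences as well. Indeed, $Q$, $K$, $ir$ and
the series \eqref{series} preserve the submodule $s\cL$ of $\cC[\cL]$, so
\eqref{result} restricts to a contraction of $s\cL$ onto $sM$, and likewise
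onto $s\g$. Thus \eqref{zigzag} is a natural sh-equivalence between $(M,\cD)$
and $(\g,\partial)$. \qed

\end{document}
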